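\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\K}{\mathbf K}
\newcommand{\W}{\mathbf W}
\newcommand{\A}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\title{Eigenvalues of Kendall's rank correlation matrix with dependence:\\ all dimensions and exact conditions}
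\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectral distribution of Kendall's rank correlation matrix for $n$ observations from an arbitrary $p$-dimensional population, with no restriction on the growth of $p$. Earlier results require either that $p$ is of order $n$ or that the components are independent. We give one pair of equations covering all growth rates, and necessary and sufficient conditions for the spectrum to obey it. The main step is a decoupling theorem: the $n(n-1)/2$ Hoeffding residuals can be replaced by independent copies if and only if a Lindeberg-type condition holds. For Gaussian populations with smallest eigenvalue bounded away from zero, the conditions reduce to one condition on the eigenvalues of the correlation matrix. For elliptical populations with $p/n\to\infty$ we obtain a different law, which depends on the radial distribution.

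\medskip\noindent
\emph{MSC2020:} Primary 60B20, 62H12; secondary 62G35.\\
\emph{Keywords:} Decoupling, Hoeffding decomposition, Kendall's rank correlation matrix, limiting spectral distribution, random matrix theory.
\end{abstract}

\section{Introduction}

Many procedures in multivariate analysis depend on the data through the eigenvalues of a covariance or correlation matrix. In high dimension these eigenvalues are summarized by their \emph{empirical spectral distribution} (ESD), whose weak limit is the \emph{limiting spectral distribution} (LSD). For the sample covariance matrix of $n$ observations in dimension $p\asymp n$, the LSD is the generalized Mar\v{c}enko--Pastur law \citep{MP,Sil}. \citet{BZ} proved this assuming concentration of quadratic forms, and \citet{Yas} studied to what extent such concentration is necessary.

Rank correlations need no moment assumptions, which makes them attractive for heavy-tailed data. For i.i.d.\ vectors $\bx_1,\dots,\bx_n\in\mathbb R^p$, Kendall's rank correlation matrix is
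\[
\K_n=\frac1N\sum_{i<j}\A_{ij}\A_{ij}\T,\qquad \A_{ij}=\sign(\bx_i-\bx_j),\qquad N=\frac{n(n-1)}2 .
\]
For independent components and $p\asymp n$, \citet{BLR} found its LSD, \citet{Bao} the Tracy--Widom limit, and \citet{LWL} the central limit theorem for linear spectral statistics. Ties and other kernels are treated by \citet{DFH} and \citet{BGE}.

Two papers are closest to this one. \citet[Theorem 3.1]{LWW} allowed dependent components. They assumed that $p/n$ has a limit in $(0,\infty)$, that $\|\E\K_n\|$ is bounded, that two variance conditions hold, and that a limiting equation is solvable. \citet{BES} noted that $\K_n$ can have rank up to $N$, and obtained a second Mar\v{c}enko--Pastur law for $p\asymp n^2$ with independent components. To our knowledge, the LSD under dependence has not been found for $p/n\to\infty$; see Table~\ref{tab}.

\begin{table}[ht]
\centering
\caption{The spectral distribution of $\K_n$}\label{tab}
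\begin{tabular}{|l|l|l|l|}
\hline
&Dimension&Components&Conditions\\ \hline
\citet{BLR}&$p\asymp n$&independent&sufficient\\
\citet{BES}&$p\asymp n^2$&independent&sufficient\\
\citet{LWW}&$p\asymp n$&dependent&sufficient\\
Theorem~\ref{main}&arbitrary&arbitrary&necessary and sufficient\\ \hline
\end{tabular}
\end{table}

Neither earlier argument reaches this case. \citet{LWW} replace the degenerate part of the Hoeffding decomposition by its mean, which is no longer valid when $p\asymp n^2$. \citet{BES} remove one component at a time, which needs independent components. We instead remove one observation, together with the pairs it belongs to, and put in independent copies of these pairs. The log-determinant can essentially only increase under this operation. Upper and lower bounds for the increase then give sufficiency and necessity together. The scheme is a form of Lindeberg replacement \citep{Cha}. The idea of reading necessary conditions from near-equality in a concavity inequality is used for sample covariance matrices by \citet{Yas}.

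Section~\ref{s2} gives the background and the decoupling theorem. Section~\ref{s3} states the main theorem. Sections~\ref{s4} and~\ref{s5} treat Gaussian and elliptical populations. The proofs are in the Appendix.

\section{Background on Kendall's rank correlation matrix}\label{s2}

\subsection{Kendall's rank correlation matrix}
The dimension $p=p_n$ and the law of $\bx_1$ depend on $n$ in an arbitrary way, and $n\to\infty$. Ties are allowed, with $\sign(0)=0$. Strictly increasing transformations of the components leave $\K_n$ unchanged. We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the spectral, Frobenius and trace norms, $\preceq$ for the positive semidefinite order, $\circ$ for the entrywise product, and $L$ for the L\'evy distance.

For $p\gg n^2$ almost all eigenvalues of $\K_n$ vanish. To keep the problem meaningful for every $p$, put
\[
m=\min\{p,N+n\},\qquad \kappa=m/p,\qquad \tau=n/\kappa .
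\]
For $H\succeq0$ of rank at most $m$, let $F^H$ be the empirical distribution of the $m$ largest eigenvalues of $\kappa H$. When $p\le N+n$, this is the ordinary ESD and $\tau=n$. When $p=O(n^2)$, it differs from the ordinary ESD only by a bounded rescaling and the removal of zeros.

\subsection{Hoeffding decomposition}
As in \citet{LWW}, write
\[
\A_{ij}=\A_i-\A_j+\epsilon_{ij},\qquad \A_i=\E(\A_{ij}\mid\bx_i),
\]
and let $\Sigma_1,\Sigma_2,\Sigma_3$ be the covariance matrices of $\A_{12},\A_1,\epsilon_{12}$. Then $\epsilon_{ji}=-\epsilon_{ij}$, $\E(\epsilon_{12}\mid\bx_1)=0$ and $\Sigma_1=2\Sigma_2+\Sigma_3$. Each entry of $\A_i$ is a nondecreasing function of the corresponding entry of $\bx_i$, with values in $[-1,1]$. Hence the entries of $\epsilon_{ij}$ also lie in $[-1,1]$.

\subsection{Preliminary results}
The residuals $\epsilon_{ij}$ are uncorrelated but dependent. Let $\epsilon'_{ij}$, $i<j$, be \emph{independent} copies of $\epsilon_{12}$, independent of the sample, and define
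\[
\W_n=\frac2n\sum_{i=1}^n\A_i\A_i\T+\frac1N\sum_{i<j}\epsilon'_{ij}\epsilon_{ij}'^{\mathrm T}.
\]
The difference between the spectra of $\K_n$ and $\W_n$ is governed by
\[
\Delta_n=\frac1p\,\E\tr\big\{(I+\kappa\Sigma_1)^{-1}\bC^2(\tau I+\bC)^{-1}\big\},\qquad \bC=\E(\epsilon_{12}\epsilon_{12}\T\mid\bx_1).
\]
For a distribution $F$ on $[0,\infty)$ put $\cL_t(F)=\int\log(1+\lambda/t)\,dF(\lambda)$.

\begin{theorem}\label{dec}
There are absolute constants $c,C>0$ such that, for every population, every $p$, every $n\ge4$ and every $t\ge1$,
\[
c\,t^{-2}\Delta_n^2-Cn^{-1/2}\le \E\cL_t(F^{\W_n})-\E\cL_t(F^{\K_n})\le C\big(\Delta_n^{1/5}+n^{-1/2}\big).
\]
If $\Delta_n\to0$, then $L(F^{\K_n},F^{\W_n})\to0$ almost surely. If $L(F^{\K_n},F^{\W_n})\to0$ in probability, then $\Delta_n\to0$.
\end{theorem}

\begin{remark}
The condition $\Delta_n\to0$ is of Lindeberg type. It holds if, for each $\eta>0$, the eigenvalues of $\bC$ exceeding $\eta\tau$ have expected sum $o(p)$. When $\|\kappa\Sigma_1\|$ is bounded, the two statements are equivalent. Moreover,
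\begin{equation}\label{overlap}
\Delta_n\le\frac{\E\tr\bC^2}{p\tau}\le\frac{16\var(\A_{12}\T\A_{13})}{p\tau}.
\end{equation}
To see the last bound, let $D=\cov(\A_{12}\mid\bx_1)$. Then $\bC\preceq2D+2\Sigma_2$ and $\Sigma_2\preceq\E D$, so $\E\tr\bC^2\le16\,\E\tr D^2$. Also $\var(\A_{12}\T\A_{13}\mid\bx_1)=\tr D^2+2\A_1\T D\A_1\ge\tr D^2$.
\end{remark}

\section{Limiting spectral distribution of $\K_n$}\label{s3}

Consider the system
\begin{equation}\label{sys}
G=\big(2\kappa x\Sigma_2+\kappa y\Sigma_3-zI\big)^{-1},\qquad
\frac1x=1+\frac{2\kappa}n\tr(G\Sigma_2),\qquad
\frac1y=1+\frac\kappa N\tr(G\Sigma_3).
\end{equation}

\begin{proposition}\label{exist}
For each $z<0$, \eqref{sys} has a unique solution with $x,y>0$. It extends analytically to a solution on $\mathbb C\setminus[0,\infty)$, and
\begin{equation}\label{st}
s_n(z)=\frac1m\tr G(z)+\frac{p-m}{mz}
\end{equation}
is the Stieltjes transform $\int(\lambda-z)^{-1}dF_n(\lambda)$ of a probability distribution $F_n$ on $[0,\infty)$.
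\end{proposition}

Every sequence of dimensions has a subsequence in one of four regimes:
\begin{center}
(I) $p/n\to0$;\qquad (II) $p/n$ has a limit in $(0,\infty)$;\\
(III) $p/n\to\infty$ and $p/N\to0$;\qquad (IV) $p/N\to\gamma\in(0,\infty]$.
\end{center}
Let $\zeta$ stand for $\A_1$ or $\epsilon_{12}$, and let $\zeta'$ be an independent copy. We call $\zeta$ \emph{regular} if, for every $t\ge1$,
\begin{equation}\label{reg}
\frac1{p^2}\var\{\zeta\T G(-t)\zeta\}\to0\qquad\text{and}\qquad\frac m{p^4}\,\E\{\zeta\T G(-t)\zeta'\}^4\to0 .
\end{equation}

\begin{theorem}\label{main}
Let the dimensions and the populations be arbitrary. Consider the conditions
\begin{itemize}
\item[(A)] $\Delta_n\to0$;
\item[(B)] $\A_1$ is regular along every subsequence in regime (II), and $\epsilon_{12}$ is regular along every subsequence in regime (IV).
\end{itemize}
If (A) and (B) hold, then $L(F^{\K_n},F_n)\to0$ almost surely. Conversely, if $L(F^{\K_n},F_n)\to0$ in probability, then (A) and (B) hold.

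In (B), a sufficient condition for the regularity of the relevant vector $\zeta$ is
\begin{equation}\label{Q}
\sup_{\|M\|\le1}p^{-2}\var(\zeta\T M\zeta)\to0 .
\end{equation}
\end{theorem}

In regime (II) we have $\kappa=1$ and $y\to1$, and \eqref{sys} becomes the finite-sample form of the equation of \citet{LWW}. Their variance conditions are $\var(\A_{12}\T\A_{13})=o(p^2)$ and \eqref{Q} for $\A_1$. By \eqref{overlap}, these imply (A) and (B). Thus Theorem~\ref{main} contains their setting, without the norm bound and without the solvability assumption. In regime (I) both conditions hold automatically, because $\Delta_n\le p/\tau$. Beyond regime (II), $\Sigma_2$ drops out of the limit.

\begin{corollary}\label{cor}
Let $p/n\to\infty$, and define $\tilde F_n$ as $F_n$ with $\Sigma_2$ replaced by $0$. Then $L(F_n,\tilde F_n)\to0$. Suppose further that (A) and (B) hold, that $p/N\to\gamma\in[0,\infty)$, and that the ordinary ESD of $\Sigma_3$ converges weakly to $H$. Then, almost surely, the ordinary ESD of $\K_n$ converges to the generalized Mar\v{c}enko--Pastur law, whose Stieltjes transform satisfies
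\begin{equation}\label{gmp}
s(z)=\int\frac{dH(\lambda)}{\lambda\{1-\gamma-\gamma zs(z)\}-z}.
\end{equation}
\end{corollary}

So for $p\asymp n^2$ the spectrum is that of a sample covariance matrix with $N$ observations and population covariance $\Sigma_3$. Note that this is not the mean $\Sigma_1$ of $\K_n$.

\begin{remark}
Condition (B) does not follow from (A). Suppose the components are continuous and pairwise independent. Then $\Sigma_2=\Sigma_3=\bC=I/3$, so (A) holds for every $p$. If they are four-wise independent, then \eqref{Q} holds too. This extends the law of \citet{BES} to four-wise independent components.

Pairwise independence is not enough. Let the $k$th component be the fractional part of $k\theta+\phi$, with $(\theta,\phi)$ uniform on $[0,1]^2$. Then $\epsilon_{12}$ has the law of $(\psi(k\theta+\phi))_{k\le p}$, where $\psi$ has period one and equals $1-2s$ on $(0,1)$. Let $(a,b)$ be the difference modulo one of the parameters of two independent copies $\epsilon,\epsilon'$. Then
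\[
\E(\epsilon\T\epsilon'\mid a,b)=\sum_{k=1}^p\int_0^1\psi(s)\psi(s+ka+b)\,ds .
\]
For a small constant $c>0$, this exceeds $p/6$ when $a\le c/p$ and $b\le c$. Hence $\E(\epsilon\T\epsilon')^4\ge c^2p^3/6^4$. Since $G(-t)$ is a multiple of $I$ and $G(-t)\succeq I/(t+1)$, \eqref{reg} fails for $p\asymp n^2$.
\end{remark}

\section{Gaussian ensemble}\label{s4}

Let $\bx_1\sim N(0,\Sigma)$, where $\Sigma$ is a correlation matrix. By monotone invariance, this covers all Gaussian copulas. With $\arcsin$ acting entrywise, the arcsine formula for Gaussian signs gives
\[
\Sigma_2=\tfrac2\pi\arcsin(\Sigma/2),\qquad \Sigma_3=\tfrac2\pi\arcsin(\Sigma)-\tfrac4\pi\arcsin(\Sigma/2).
\]
Put
\[
\delta_n=p^{-1}\tr\{\Sigma^2(\tau I+\Sigma)^{-1}\}.
\]

\begin{theorem}\label{gauss}
Let $p$ be arbitrary. If $\delta_n\to0$, then $L(F^{\K_n},F_n)\to0$ almost surely. Conversely, if $L(F^{\K_n},F_n)\to0$ in probability and the smallest eigenvalue of $\Sigma$ is bounded away from zero, then $\delta_n\to0$.
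\end{theorem}

For $p=O(n^2)$, the condition says that the eigenvalues of $\Sigma$ exceeding $\eta n$ have sum $o(p)$ for every $\eta>0$. In particular $\|\Sigma\|=o(n)$ suffices, and for $p\asymp n$ it is equivalent to $\delta_n\to0$.

\subsection{Toeplitz structure}
Let $\Sigma=(\rho_{|i-j|})$ with $\sum_k|\rho_k|<\infty$. This includes the independent and MA(1) models. Since $\|\Sigma\|$ is bounded, Theorem~\ref{gauss} applies for every $p$. Let $p/n\to\infty$ and $p/N\to\gamma<\infty$. By Szeg\H{o}'s theorem \citep{Gray}, the LSD is given by \eqref{gmp}, with $H$ the law of
\[
\frac13+\frac4\pi\sum_{k\ge1}\Big(\arcsin\rho_k-2\arcsin\frac{\rho_k}2\Big)\cos(k\theta)
\]
for $\theta$ uniform on $[0,2\pi]$. The bracket equals $\rho_k^3/8+O(\rho_k^5)$, so weak correlations affect this law only at third order.

\subsection{Block structure}
Let $\Sigma$ be block diagonal, with equicorrelated blocks of size $b_n$ and a fixed correlation $\rho\in(0,1)$. Then $\delta_n\asymp b_n/(\tau+b_n)$. For $p=O(n^2)$, the spectrum therefore follows $F_n$ if and only if $b_n=o(n)$. The threshold is $n$ even when $p$ is of order $n^2$.

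\section{Elliptical ensemble}\label{s5}

Our method also identifies the spectrum in an important case where (A) can fail. Let
\[
\bx_i=\mu+\xi_i\,\Sigma^{1/2}\mathbf g_i/\|\mathbf g_i\|,
\]
where $\Sigma$ is a correlation matrix, $\mathbf g_i\sim N(0,I_p)$, and the radius $\xi_i>0$ is independent of $\mathbf g_i$. The law of $\xi_i$ is arbitrary and may depend on $n$. Spearman's matrix has been studied for scale mixtures by \citet{BBES}. Put
\[
r=\frac{\xi_1^2}{\xi_1^2+\xi_2^2},\qquad
\Sigma_3(r)=\frac2\pi\big\{\arcsin(\Sigma)-\arcsin(r\Sigma)-\arcsin((1-r)\Sigma)\big\}.
\]

\begin{theorem}\label{ell}
The equation
\[
G=\Big\{\E\,\frac{\kappa\Sigma_3(r)}{1+\kappa N^{-1}\tr\{G\Sigma_3(r)\}}-zI\Big\}^{-1}
\]
has a unique positive definite solution for $z<0$, which defines a distribution $F_n^{\rm ell}$ through \eqref{st}. If $p/n\to\infty$ and $\delta_n\to0$, then $L(F^{\K_n},F_n^{\rm ell})\to0$ almost surely.
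\end{theorem}

For $\Sigma=I$ we have $\Sigma_3(r)=\sigma(r)I$, where $\sigma(r)=1-\frac2\pi\{\arcsin r+\arcsin(1-r)\}$. Here $\sigma(r)\le1/3$, with equality only at $r=1/2$. In regime (III) the ESD concentrates at $\E\sigma(r)$. For the multivariate $t$ distribution with two degrees of freedom, $r$ is asymptotically uniform. The bulk of the spectrum then lies at $4/\pi-1\approx0.273$, and not at $1/3$ as for Gaussian data.

For other populations violating (A), such as Gaussian blocks of size $b_n\asymp n$, we prove that $F_n$ is not the limit but do not identify the limit. We also do not claim that the exponents in Theorem~\ref{dec} are optimal.

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}

\section{Elementary facts}
Let $t\ge1$ and $f_t(H)=\log\det(I+H/t)$ for $H\succeq0$, so that $m\cL_t(F^H)=f_t(\kappa H)$.
\begin{itemize}
\item[(F1)] $|f_t(H)-f_t(H')|\le\|H-H'\|_1$, because the gradient $(tI+H)^{-1}$ has norm at most one.
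\item[(F2)] If $H-H'$ has rank at most $k$ and both traces are at most $Cm$, then interlacing and concavity give $|f_t(H)-f_t(H')|\le k\log(1+Cm/k)$. This is $o(m)$ when $k=o(m)$.
\item[(F3)] Let $P_n,P_n'$ be distributions on $[0,\infty)$ with bounded means. If $L(P_n,P_n')\to0$, then $\cL_t(P_n)-\cL_t(P_n')\to0$ for all $t$. The converse holds even if only large rational $t$ are used. Indeed, both sequences are tight, $\cL_t$ converges along weakly convergent subsequences by uniform integrability, and $\partial_t\cL_t$ determines the Stieltjes transform.
\item[(F4)] Changing one $\bx_i$ changes $\kappa\K_n$ or $\kappa\W_n$ by at most $4m/n$ in trace norm. Changing one $\epsilon'_{ij}$ changes $\kappa\W_n$ by at most $2m/N$. By (F1), McDiarmid's inequality \citep{BLM} and the Borel--Cantelli lemma, $\cL_t(F^{\K_n})$ and $\cL_t(F^{\W_n})$ differ from their means by $o(1)$ almost surely.
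\end{itemize}
All distributions compared below have bounded means. By (F3) and (F4), almost sure convergence follows once the expected values of $\cL_t$ agree asymptotically for all large $t$. Conversely, convergence in probability forces this agreement for all $t\ge1$.

\section{Proof of Theorem~\ref{dec}}
We prove the comparison for a general kernel, since it is needed again for Theorem~\ref{ell}. Let $n\ge4$ and $\beta=m/N\le2$.

\begin{lemma}\label{kernel}
Let $\omega_1,\dots,\omega_n$ be i.i.d. Let $u_i=u(\omega_i)$ and $v_{ij}=v(\omega_i,\omega_j)=-v_{ji}$ be vectors in $\mathbb R^p$ with $\|u_i\|^2\le(n-1)\beta$ and $\|v_{ij}\|^2\le\beta$. Put
\[
U=\sum_iu_iu_i\T+\sum_{i<j}v_{ij}v_{ij}\T .
\]
Define $V$ in the same way, with the $v_{ij}$ replaced by i.i.d.\ copies $v'_{ij}$ of $v_{12}$ that are independent of the $\omega_i$. Let $\Lambda=\E U$, $J=(I+\Lambda)^{-1}$, $X=X(\omega_1)=n\E(v_{12}v_{12}\T\mid\omega_1)$ and
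\[
\Delta=(n\beta)^{-1}\E\tr\{JX^2(I+X)^{-1}\}\in[0,1].
\]
Then, with absolute constants,
\[
ct^{-2}\Delta^2-Cn^{-1/2}\le m^{-1}\E\{f_t(V)-f_t(U)\}\le C\Delta^{1/5}.
\]
\end{lemma}

To deduce the theorem, let $\bar\A=n^{-1}\sum_i\A_i$. The Hoeffding decomposition gives
\[
\K_n=\frac2{n-1}\sum_i\A_i\A_i\T-\frac{2n}{n-1}\bar\A\bar\A\T+M+M\T+\frac1N\sum_{i<j}\epsilon_{ij}\epsilon_{ij}\T,
\qquad M=\frac1N\sum_i\A_i\sum_{j\ne i}\epsilon_{ij}\T .
\]
Given $\bx_i$, the $\epsilon_{ij}$, $j\neq i$, are independent and centered. Hence $\E\|M\|_1\le nN^{-1}p\sqrt{n-1}$. Also $\E\|\bar\A\|^2\le p/n$. Take $u_i=(2\kappa/n)^{1/2}\A_i$ and $v_{ij}=(\kappa/N)^{1/2}\epsilon_{ij}$. Then
\[
\E\|\kappa\K_n-U\|_1\le Cmn^{-1/2},\qquad V=\kappa\W_n,\qquad\Lambda=\kappa\Sigma_1 .
\]
Further, $X=\bC/\tau'$ and $n\beta=p/\tau'$, where $\tau'=N/(n\kappa)\in[\tau/3,\tau]$. Therefore $\Delta_n\le\Delta\le3\Delta_n$. The theorem follows from Lemma~\ref{kernel} and (F1), (F3), (F4).\qed

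\medskip
The proof of Lemma~\ref{kernel} uses a bound on the gap in Hadamard's inequality. For $\Gamma\succeq0$ put
\[
\cH(\Gamma)=\sum_i\log(1+\Gamma_{ii})-\log\det(I+\Gamma)\ge0 .
\]

\begin{lemma}\label{had}
If the off-diagonal part of $\Gamma$ is $O=O_1+O_2$, then $\cH(\Gamma)\le2\|O_1\|_1+\|O_2\|_2^2$.
\end{lemma}
\begin{proof}
Let $\Gamma_0=\Gamma-O$ and $Q=(I+\Gamma_0)^{-1}-(I+\Gamma)^{-1}$, so that $\|Q\|\le1$. By concavity, $\cH(\Gamma)\le-\tr\{(I+\Gamma)^{-1}O\}=\tr(QO)=:w$. Since $O=(I+\Gamma_0)Q(I+\Gamma)$, we have $w\ge\|Q\|_2^2$. Hence
\[
w\le\|O_1\|_1+\sqrt w\,\|O_2\|_2\le\|O_1\|_1+w/2+\|O_2\|_2^2/2 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{kernel}: replacing one observation}
If $\Delta=0$, then $U=V$, so assume $\Delta>0$. Fix $\alpha\in(0,1]$ and put $B_0=tI+\alpha\Lambda$ and $f(H)=\log\det(B_0+H)$. Since $\tr\Lambda\le3m$, the difference $f(V)-f(U)$ is within $3\alpha m$ of $f_t(V)-f_t(U)$. Every resolvent $R=(B_0+H)^{-1}$ with $H\succeq0$ satisfies
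\begin{equation}\label{res}
R\preceq I,\qquad R\preceq J/\alpha,\qquad R\Lambda R\preceq I/\alpha .
\end{equation}
Note also that $\E u_1u_1\T\preceq\Lambda/n$ and $\E v_{12}v_{12}\T\preceq\Lambda/N$.

Let $U_k$ be obtained from $V$ by restoring $v_{ij}$ for $i<j\le k$. Thus $U_1=V$ and $U_n=U$. Fix $1\le k<n$, and abbreviate $\omega_0=\omega_{k+1}$, $u_0=u_{k+1}$, $v_j=v_{j,k+1}$ and $v_j'=v'_{j,k+1}$. Put
\[
Y=(u_0,v_1,\dots,v_k),\quad Y'=(u_0,v_1',\dots,v_k'),\quad H=U_{k+1}-YY\T=U_k-Y'Y'^{\mathrm T},
\]
and $R=(B_0+H)^{-1}$. Columns are indexed by $0,\dots,k$. The matrix $R$ is independent of $(\omega_0,v_1',\dots,v_k')$, and $H$ is symmetric in $\omega_1,\dots,\omega_k$.

For $1\le j\le k$, let $Z_j$ have columns $u_j$ and $v_{ji}$, $i\le k$, $i\ne j$. These are all the columns of $H$ that involve $\omega_j$. Put $R_j=(B_0+H-Z_jZ_j\T)^{-1}$ and $D_j=R_j-R$. Each of $Y,Y',Z_j$ has squared Frobenius norm at most $2n\beta$. The Woodbury formula gives $0\preceq D_j\preceq R_jZ_jZ_j\T R_j$, so by \eqref{res},
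\begin{equation}\label{D}
0\preceq D_j\preceq R_j,\qquad\tr D_j\le2n\beta,\qquad\tr(\Lambda D_j)\le2n\beta/\alpha .
\end{equation}

We have $f(U_{k+1})=f(H)+\log\det(I+Y\T RY)$, and the same formula for $U_k$ with $Y'$. The pairs $(R_j,v_j)$ and $(R_j,v'_j)$ have the same law. It follows that
\begin{equation}\label{id}
\E\{f(U_k)-f(U_{k+1})\}=\E\cH(Y\T RY)+kb_k-\big\{\E\cH(Y'^{\mathrm T}RY')+kb_k'\big\},
\end{equation}
where
\[
b_k=\E\log\frac{1+v_1\T R_1v_1}{1+v_1\T Rv_1}
\]
and $b'_k$ is the same expression with $v_1'$ in place of $v_1$. Define
\[
g_k=\E\,v_1\T D_1v_1=n^{-1}\E\tr\{X(\omega_1)D_1\}.
\]
Since $v_1\T R_1v_1\le2$, we have $g_k/3\le b_k\le g_k$.

The terms in braces in \eqref{id} are nonnegative and small. By \eqref{D}, $b_k'\le2n\beta/(\alpha N)$. Next apply Lemma~\ref{had} with $O_1=0$. Each off-diagonal entry of $Y'^{\mathrm T}RY'$ contains some $v_j'$, which is independent of $R$ and of the other columns. So \eqref{res} gives $\E\cH(Y'^{\mathrm T}RY')\le4kn\beta/(\alpha N)$. Altogether,
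\begin{equation}\label{loss}
0\le\sum_{k<n}\big\{\E\cH(Y'^{\mathrm T}RY')+kb_k'\big\}\le\frac{Cm}{\alpha n}.
\end{equation}

\subsection{The upper bound}
Fix $\delta\in(0,1]$ and put $\eta=\delta+\Delta/(\alpha\delta)$. Let $X^+$ be the spectral part of $X$ with eigenvalues above $\delta$. Then $X^+\preceq(2/\delta)X^2(I+X)^{-1}$, so $\E\tr(JX^+)\le2n\beta\Delta/\delta$. By \eqref{res} and \eqref{D},
\[
g_k\le n^{-1}\big\{\delta\,\E\tr D_1+\alpha^{-1}\E\tr(JX^+)\big\}\le2\beta\eta .
\]

Let $P$ be the spectral projection of $X(\omega_0)$ for the interval $[0,\delta]$. Write
\[
Rv_j=R_jPv_j+e_j,\qquad e_j=R_j(I-P)v_j-D_jv_j .
\]
Using $R_j^2\preceq J/\alpha$ and $D_j^2\preceq D_j$, we obtain
\[
\E\|e_j\|^2\le2(\alpha n)^{-1}\E\tr(JX^+)+2g_k\le8\beta\eta .
\]
For $j\ge1$ and $i\ne j$, the $(i,j)$ entry of $Y\T RY$ is $Y_i\T e_j+Y_i\T R_jPv_j$, where $Y_i$ is column $i$. Split the $(j,0)$ entry in the same way as the $(0,j)$ entry. Let $O_1$ collect the terms containing $e_j$, and let $O_2$ collect the others.

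The matrix $O_1$ is obtained from $Y\T(0,e_1,\dots,e_k)$ by removing its diagonal and adding the transpose of its row $0$. Hence
\[
\E\|O_1\|_1\le3\,\E\Big\{\|Y\|_2\Big(\sum_j\|e_j\|^2\Big)^{1/2}\Big\}\le12n\beta\sqrt\eta .
\]
For $i\ne j$, none of $Y_i$, $R_j$, $P$ depends on $\omega_j$. Integrating over $\omega_j$ gives $\E(Y_i\T R_jPv_j)^2\le(\delta/n)\E\|Y_i\|^2$. Thus $\E\|O_2\|_2^2\le4n\beta\delta$, and Lemma~\ref{had} yields
\[
\E\cH(Y\T RY)\le24n\beta\sqrt\eta+4n\beta\delta .
\]
Sum \eqref{id} over $k$, discard the terms in braces, and use $n(n-1)\beta=2m$. This gives
\[
m^{-1}\E\{f_t(V)-f_t(U)\}\le C(\alpha+\sqrt\eta+\eta).
\]
Take $\alpha=\Delta^{1/5}$ and $\delta=\Delta^{2/5}$.

\subsection{The lower bound}
Let $n/2\le k<n$. Put $Z=(v_{12},\dots,v_{1k})$, $S=ZZ\T$, $X=X(\omega_1)$ and $\Theta=X(I+X)^{-1}$. Since $Z$ is part of $Z_1$,
\[
D_1\succeq R_1Z(I+Z\T R_1Z)^{-1}Z\T R_1 .
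\]
With $T=Z\T X^{1/2}(I+X)^{-1}$ we have $\tr(R_1S\Theta)=\tr(X^{1/2}R_1ZT)$. The Cauchy--Schwarz inequality gives
\[
\{\E\tr(R_1S\Theta)\}^2\le ng_k\,\E\tr\{T\T(I+Z\T R_1Z)T\}\le ng_k\,\E\tr\{X(I+X)^{-2}(S+S^2)\}.
\]
Given $\omega_1$, the columns of $Z$ are i.i.d., so $\E(S\mid\omega_1)\preceq X$ and $\E(S^2\mid\omega_1)\preceq X^2+\beta X$. The last expectation in the display is therefore at most $3\,\E\tr X\le3n\beta$. By symmetry in $\omega_2,\dots,\omega_k$, and since $k-1\ge n/4$,
\begin{equation}\label{low1}
|\E\,v_{12}\T\Theta R_1v_{12}|\le4(3\beta g_k)^{1/2}.
\end{equation}

Let $R_{12}$ be the resolvent obtained by deleting from $H$ all terms that involve $\omega_1$ or $\omega_2$. It is independent of $(\omega_1,\omega_2)$. Operator convexity of the inverse gives $\E R_{12}\succeq(B_0+\Lambda)^{-1}\succeq J/(2t)$. Hence
\begin{equation}\label{low2}
\E\,v_{12}\T\Theta R_{12}v_{12}=n^{-1}\E\tr(X\Theta\,\E R_{12})\ge\beta\Delta/(2t).
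\end{equation}
Since $0\preceq R_{12}-R_1\preceq I$, the expectations on the left of \eqref{low1} and \eqref{low2} differ by at most $(\beta g')^{1/2}$, where $g'=\E\,v_{12}\T(R_{12}-R_1)v_{12}$.

To bound $g'$, put $\tilde R_1=(R_1^{-1}+Y'Y'^{\mathrm T})^{-1}$ and $\tilde R_{12}=(R_{12}^{-1}+Y'Y'^{\mathrm T})^{-1}$. The matrix $\tilde R_1^{-1}-B_0$ contains all $u_i$ with $i\ne1$, the original pairs among $\{2,\dots,k\}$, and $N-\binom k2$ independent pairs. After relabelling, this is the matrix $H$ of step $k-1$, with $\omega_1$ in the role of $\omega_0$. Consequently
\[
\E\,v_{12}\T(\tilde R_{12}-\tilde R_1)v_{12}=g_{k-1}.
\]
Moreover $\tilde R_1\preceq R_1$ and $R_{12}-\tilde R_{12}\preceq R_{12}Y'Y'^{\mathrm T}R_{12}$. The matrix $Y'$ is independent of $(R_{12},v_{12})$, and $\E Y'Y'^{\mathrm T}\preceq3\Lambda/n$. So \eqref{res} gives $g'\le g_{k-1}+3\beta/(\alpha n)$.

Combining these estimates,
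\[
\beta\Delta^2/t^2\le C\{g_k+g_{k-1}+\beta/(\alpha n)\}.
\]
Multiply by $k$ and sum over $n/2\le k<n$ to get $\sum_kkg_k\ge cm\Delta^2/t^2-Cm/(\alpha n)$. Now use \eqref{id}, \eqref{loss}, $\cH\ge0$ and $b_k\ge g_k/3$, with $\alpha=n^{-1/2}$. This completes the proof of Lemma~\ref{kernel}.\qed

\section{Proof of Proposition~\ref{exist}}
The iteration and the log-determinant formula below are of a standard type; see \citet{HLN}. Put $h(s)=s-1-\log s$.

\begin{lemma}\label{fix}
Let $\nu$ be a measure of total mass at most $N+n$. Let $\Lambda_r\succeq0$ be a bounded measurable family of $p\times p$ matrices, and put $\Lambda=\int\Lambda_r\,d\nu$. For $z<0$, the equation
\[
G=\Big(\int w_r\Lambda_r\,d\nu-zI\Big)^{-1},\qquad w_r=\frac1{1+\tr(\Lambda_rG)},
\]
has a unique positive definite solution. It extends analytically to $\mathbb C\setminus[0,\infty)$, and \eqref{st} defines a distribution $F$ on $[0,\infty)$ with mean at most $\tr\Lambda/m$. At $z=-t$,
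\begin{equation}\label{logdet}
m\cL_t(F)=f_t\Big(\int w_r\Lambda_r\,d\nu\Big)+\int h(w_r)\,d\nu .
\end{equation}
\end{lemma}

Proposition~\ref{exist} is the case where $\nu$ has two atoms, of masses $n$ and $N$, carrying the matrices $2\kappa\Sigma_2/n$ and $\kappa\Sigma_3/N$.

\begin{proof}
Write the equation as $G=\mathcal F(G)$. At $z=-t<0$, the map $\mathcal F$ is order preserving, and $\mathcal F(aG)\prec a\mathcal F(G)$ for $a>1$. Let $G,G'$ be two solutions, and let $a$ be the least number with $G\preceq aG'$. If $a>1$, then $G\prec aG'$, a contradiction. By symmetry, $G=G'$.

Iterate $\mathcal F$ from $G_0(z)=-I/z$. Recall that an analytic matrix function on $\mathbb C^+$ is the Stieltjes transform of a positive matrix-valued measure on $[0,\infty)$ of total mass $I$ exactly when $\Im G\succeq0$, $\Im(zG)\succeq0$ and $-isG(is)\to I$ as $s\to\infty$. These properties imply $\Im w_r\le0$, $\Im(w_r/z)<0$ and $|w_r|\le|z|/\Im z$, so they pass from $G$ to $\mathcal F(G)$.

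At $z=-t$ the iterates decrease and stay above $(tI+\Lambda)^{-1}$. The associated measures are therefore tight. They converge to a measure $\mu$ whose Stieltjes transform solves the equation. Letting $t\to\infty$ in $t\tr\{I-tG(-t)\}\le\tr\Lambda$ bounds the first moment of $\tr\mu$. Letting $t\downarrow0$ in
\[
p-t\tr G(-t)=\int(1-w_r)\,d\nu\le N+n
\]
gives $\tr\mu(\{0\})\ge p-m$. Thus $F=m^{-1}\{\tr\mu-(p-m)\delta_0\}$ is a probability distribution.

Finally, both sides of \eqref{logdet} vanish as $t\to\infty$, and both have derivative $\tr G(-t)-p/t$. On the right side, the terms containing $\partial_tw_r$ cancel because $h'(w_r)=-\tr(\Lambda_rG)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Independent columns}
In the next lemma the auxiliary variable $r$ is needed only for Theorem~\ref{ell}.

\begin{lemma}\label{iid}
Let $(v_k,r_k)$, $k\le\ell$, be i.i.d.\ copies of $(v,r)$, where $\|v\|^2\le b$ for a fixed $b$. Let $B\succeq I$ be nonrandom. Suppose that $G\succ0$ satisfies
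\[
G=(B+T)^{-1},\qquad T=\ell\,\E(wvv\T),\qquad w=(1+q)^{-1},\qquad q=\E(v\T Gv\mid r).
\]
Put
\[
\mathcal D=\ell^{-1}\Big\{\log\det(B+T)+\ell\,\E h(w)-\E\log\det\Big(B+\sum_kv_kv_k\T\Big)\Big\}.
\]
Let $\ell\to\infty$, with everything except $b$ allowed to vary.
\begin{itemize}
\item[(a)] $\liminf\mathcal D\ge0$.
\item[(b)] If $r$ is constant, then $\mathcal D\to0$ if and only if $\var(v\T Gv)\to0$ and $\iota:=\ell\,\E(v_1\T Gv_2)^4\to0$.
\item[(c)] Suppose that $\sup_{\|M\|\le1}\E\var(v\T Mv\mid r)\to0$. If $r$ is constant, or if $\|\E(vv\T\mid r)\|\to0$ uniformly in $r$, then $\mathcal D\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_k,q_k$ be the values of $w,q$ at $r_k$, and take $(v,r)$ independent of the sample. Define
\[
R_k=\Big(B+\sum_{j<k}v_jv_j\T+\frac{\ell-k}\ell T\Big)^{-1},\qquad
\hat R_k=(R_k^{-1}+v_kv_k\T)^{-1},\qquad Q_k=v_k\T R_kv_k .
\]
With $\hat R_0=G$, we have $\hat R_{k-1}=(R_k^{-1}+T/\ell)^{-1}$. The matrix $E_k=R_k^{1/2}TR_k^{1/2}/\ell$ has trace at most $b$ and norm at most $\min\{b,1/(\ell-k)\}$. Also $\E\tr E_k=\E w_kQ_k$. Step $k$ changes the log-determinant by $\log(1+Q_k)-\log\det(I+E_k)$. Use $0\le\tr E_k-\log\det(I+E_k)\le b\|E_k\|$ and the identity
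\[
\log(1+Q)-wQ=h(w)-h\{w(1+Q)\}.
\]
Summing over $k$ gives
\[
\mathcal D=\frac1\ell\sum_k\E h\{w_k(1+Q_k)\}+O\Big(\frac{\log\ell}\ell\Big).
\]
This proves (a). Since $Q_k,q_k\in[0,b]$, the quantity $h\{w_k(1+Q_k)\}$ is comparable with $(Q_k-q_k)^2$. Hence
\begin{equation}\label{crit}
\mathcal D\to0\iff\ell^{-1}\sum_kd_k\to0,\qquad d_k=\E|Q_k-q_k| .
\end{equation}

Fix $\theta\in(0,1/4)$ and consider $k\le(1-\theta)\ell$. Constants may now depend on $\theta$ and $b$. Let $R_{kj}$ be $R_k$ with the term $v_jv_j\T$ deleted. Since $\E vv\T\preceq(1+b)T/\ell$, each $R\in\{R_k,R_{kj}\}$ satisfies
\begin{equation}\label{Rk}
R\preceq G/\theta,\qquad R\,\E(vv\T)R\preceq CI/\ell,\qquad\E R\succeq G/(1+b).
\end{equation}
The last bound uses operator convexity of the inverse.

We have $\hat R_k=R_k-R_kv_kv_k\T R_k/(1+Q_k)$. Also $\hat R_{k-1}=R_k-R_kTR_k/\ell+O(\ell^{-2})$ in spectral norm. Therefore
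\[
v\T\E(\hat R_k-\hat R_{k-1})v=\E\Big\{(v\T R_kv_k)^2\Big(w_k-\frac1{1+Q_k}\Big)\,\Big|\,v\Big\}+O(\ell^{-2}).
\]
Take absolute values and integrate over $v$ first, using \eqref{Rk}. The result is at most $C(d_k/\ell+\ell^{-2})$. Summing, and using $\|R_k-\hat R_{k-1}\|\le C/\ell$, we get
\[
\E|v\T(\E R_k-G)v|\le\pi_k:=\frac C\ell\Big(1+\sum_{j<k}d_j\Big).
\]
Put $\sigma=\E|v\T Gv-q|$ and $\phi_k=\E\{v\T(R_k-\E R_k)v\}^2$. The triangle and Jensen inequalities give
\begin{equation}\label{gron}
d_k\le\phi_k^{1/2}+\sigma+\pi_k,\qquad\sigma\le d_k+\pi_k,\qquad\phi_k\le bd_k .
\end{equation}
Suppose that $\sigma\to0$, and that $\max_{k\le(1-\theta)\ell}\phi_k\to0$ for every $\theta$. The discrete Gronwall inequality then gives $\limsup\ell^{-1}\sum_kd_k\le b\theta$ for every $\theta$. By \eqref{crit}, $\mathcal D\to0$.

\emph{Proof of (b).} Let $\mathcal M=\E v^{\otimes4}$. For nonrandom $M\succeq0$,
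\[
\E(v_1\T Mv_2)^4=\langle\mathcal M,M^{\otimes4}\mathcal M\rangle
\]
is nondecreasing in $M$. The Efron--Stein inequality \citep{BLM}, applied given $v$, and \eqref{Rk} yield
\[
\phi_k\le\sum_{j<k}\E(v\T R_{kj}v_j)^4\le\theta^{-4}\iota .
\]
This proves sufficiency.

For necessity, write $\E(v\T R_kv\mid v,v_j)=v\T(\E R_{kj})v-\chi_j$, where
\[
\chi_j=\E\Big\{\frac{(v\T R_{kj}v_j)^2}{1+v_j\T R_{kj}v_j}\,\Big|\,v,v_j\Big\}\ge\frac{\{v\T(\E R_{kj})v_j\}^2}{1+b},\qquad\E(\chi_j\mid v)\le\frac C\ell .
\]
The variance of a function of independent variables is at least the sum of the variances of its conditional expectations given each variable. With \eqref{Rk} and the monotonicity above, this gives
\[
\phi_k\ge\sum_{j<k}\E\var(\chi_j\mid v)\ge(k-1)\big\{(1+b)^{-6}\iota/\ell-C\ell^{-2}\big\}.
\]
If $\mathcal D\to0$, then by \eqref{crit} we can choose $k\in[\ell/4,\ell/2]$ with $d_k\to0$, and also $\pi_k\to0$. By \eqref{gron}, $\sigma\to0$ and $\phi_k\to0$. Hence $\var(v\T Gv)\to0$ and $\iota\to0$.

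\emph{Proof of (c).} The hypothesis gives $\sigma\to0$. Put $C_r=\E(vv\T\mid r)$. The hypothesis also gives, uniformly in $k$,
\[
\phi_k\le2\,\E[\tr\{C_r(R_k-\E R_k)\}]^2+o(1)\le2\sum_{j<k}\E s_j^2+o(1),\qquad s_j=v_j\T R_{kj}C_rR_{kj}v_j .
\]
The second step is the Efron--Stein inequality. By \eqref{Rk}, $\E s_j\le C/\ell$. If $r$ is constant, then $s_j\le C/\ell$, and in general $s_j\le b\|C_r\|$. In either case $\max_k\phi_k\to0$.
\end{proof}

\subsection{The four regimes}
Write $\kappa\W_n=S_2+S_3$ for the two sums defining $\kappa\W_n$. Their means are $\Lambda_2=2\kappa\Sigma_2$ and $\Lambda_3=\kappa\Sigma_3$. Put $\Lambda=\Lambda_2+\Lambda_3$, so that $\tr\Lambda\le m$. Fix $t\ge1$, and evaluate $G,x,y$ at $z=-t$. By \eqref{logdet},
\begin{equation}\label{gap}
m\{\cL_t(F_n)-\E\cL_t(F^{\W_n})\}=f_t(x\Lambda_2+y\Lambda_3)+nh(x)+Nh(y)-\E f_t(S_2+S_3).
\end{equation}
We first show that, in each regime, at most one of the two sums matters.

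(i) Suppose $p/N\to0$, so that $m=p$. Then
\[
\E\|S_3-\Lambda_3\|_1\le\big(p\,\E\|S_3-\Lambda_3\|_2^2\big)^{1/2}\le p(p/N)^{1/2}.
\]
Also $0\le1-y\le p/N$. By (F1), replacing $S_3$ by $y\Lambda_3$ in \eqref{gap} costs $o(m)$, and $Nh(y)=O(p^2/N)=o(m)$. If $p/n\to0$, the same argument replaces $S_2$ by $x\Lambda_2$ and gives $nh(x)=o(m)$.

(ii) Suppose $p/n\to\infty$, so that $n=o(m)$. By (F2), deleting $S_2$ costs $o(m)$. Next, $\tr(x\Lambda_2G)=n(1-x)\le n$. For $\alpha\in(0,1]$ we have $(tI+\alpha\Lambda)^{-1}\preceq G/\alpha$. By (F1) and concavity, for every $H\succeq0$,
\[
0\le f_t(H+x\Lambda_2)-f_t(H)\le f_t(H+\alpha\Lambda+x\Lambda_2)-f_t(H+\alpha\Lambda)+\alpha m\le n/\alpha+\alpha m .
\]
This is $o(m)$ for $\alpha=(n/m)^{1/2}$. So replacing $S_2$ by $x\Lambda_2$ again costs $o(m)$. Also $nh(x)\le n\log(1+2m/n)=o(m)$.

In regimes (I) and (III), it follows that \eqref{gap} is $o(m)$. In the other two regimes, \eqref{gap} equals $\ell\mathcal D+o(m)$, where $\mathcal D$ is as in Lemma~\ref{iid} with $r$ constant and
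\[
\begin{array}{llll}
\text{(II):}&\ell=n,&v=(2\kappa/n)^{1/2}\A_1,&B=tI+y\Lambda_3;\\[2pt]
\text{(IV):}&\ell=N,&v=(\kappa/N)^{1/2}\epsilon_{12},&B=tI+x\Lambda_2 .
\end{array}
\]
In both cases $\ell\asymp m$, and $v$ is $\zeta$ times a factor of exact order $p^{-1/2}$. The conditions in Lemma~\ref{iid}(b) are therefore those in \eqref{reg}. Parts (c) and (b) of the lemma together show that \eqref{Q} implies \eqref{reg}.

Passing to subsequences, we conclude that $\cL_t(F_n)-\E\cL_t(F^{\W_n})$ always has nonnegative lower limit. It tends to zero for all $t\ge1$ if and only if (B) holds. By Theorem~\ref{dec}, $\E\cL_t(F^{\W_n})-\E\cL_t(F^{\K_n})$ also has nonnegative lower limit, and it tends to zero if and only if (A) holds. So the sum of these two differences tends to zero for all $t\ge1$ if and only if both (A) and (B) hold. Facts (F3) and (F4) finish the proof.\qed

\subsection{Proof of Corollary~\ref{cor}}
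The function $f_t(x\Lambda_2+y\Lambda_3)+nh(x)+Nh(y)$ attains its minimum over $x,y>0$, and a minimizer solves \eqref{sys} at $z=-t$. By uniqueness and \eqref{logdet}, the minimum is $m\cL_t(F_n)$. In the same way,
\[
m\cL_t(\tilde F_n)=\min_{y>0}\{f_t(y\Lambda_3)+Nh(y)\}.
\]
Choosing $x=n/m$ and using (F1), we obtain
\[
0\le m\{\cL_t(F_n)-\cL_t(\tilde F_n)\}\le n+n\log(m/n)=o(m).
\]
The first claim follows from (F3). Now undo the scaling by $\kappa$ and restore the $p-m$ zeros. The equation for $\tilde F_n$ becomes \eqref{gmp}, with ratio $p/N$ and with the ESD of $\Sigma_3$ in place of $H$. The generalized Mar\v{c}enko--Pastur law is weakly continuous in these two parameters, which gives the second claim.\qed

\section{Proof of Theorem~\ref{gauss}}
Let $Z$ be standard normal. For $r\in[0,1]$ define
\[
a_r(s)=\E\sign(\sqrt r\,s-\sqrt{1-r}\,Z),\qquad
\psi_r(s,u)=\sign(\sqrt r\,s-\sqrt{1-r}\,u)-a_r(s)+a_{1-r}(u).
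\]
Then $|\psi_r|\le3$, $\E\psi_r(s,Z)=0$ and $\psi_{1-r}(u,s)=-\psi_r(s,u)$. The maps $r\mapsto a_r$ and $r\mapsto\psi_r$ are continuous from $[0,1]$ into Gaussian $L^2$. Let $\bz_1,\bz_2$ be independent $N(0,\Sigma)$ vectors, and put $e_r=\psi_r(\bz_1,\bz_2)$ entrywise. For Gaussian data, $\epsilon_{12}=e_{1/2}$ and $\A_1=a_{1/2}(\bz_1)$.

\begin{lemma}\label{herm}
(a) Let $\bC$ be any average over $r$ of $\E(e_re_r\T\mid\bz_1)$. Then
\[
\|\bC\|\le9\|\Sigma\|,\qquad\tr\{\bC^2(\tau I+\bC)^{-1}\}\le81p\delta_n .
\]
(b) If $p/n$ is bounded away from zero and $\delta_n\to0$, then $\|\Sigma\|=o(p)$. In this case \eqref{Q} holds for $a_{1/2}(\bz_1)$, and for $e_r$ uniformly in $r$.
\end{lemma}
\begin{proof}
(a) Expand $\psi_r(s,u)=\sum_{j\ge1}\phi_{r,j}(s)h_j(u)$ in orthonormal Hermite polynomials. Mehler's formula gives
\begin{equation}\label{mehler}
\E(e_re_r\T\mid\bz_1)=\sum_{j\ge1}\Sigma^{\circ j}\circ\{\phi_{r,j}(\bz_1)\phi_{r,j}(\bz_1)\T\}.
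\end{equation}
By the Schur product theorem, this has the form $\Sigma\circ\Xi$, where $\Xi\succeq0$ has diagonal entries at most $9$. Averaging preserves this form. Increasing the diagonal of $\Xi$, we get $\bC\preceq9\,\Sigma\circ\Xi'$ for a correlation matrix $\Xi'$. The eigenvalues of $\Sigma\circ\Xi'$ are majorized by those of $\Sigma$ \citep{BS}. Both bounds follow, since $\lambda^2/(\tau+\lambda)$ is increasing and convex.

(b) Here $\tau=O(p)$ and $\|\Sigma\|^2/(\tau+\|\Sigma\|)\le p\delta_n$, so $\|\Sigma\|=o(p)$. Fix $\eta>0$. By compactness, each $\psi_r$ is within $\eta$ in $L^2$ of a function that is bounded by $3$ and has Lipschitz constant at most $C_\eta$. Let $\tilde e$ be the corresponding vector. For $\|M\|\le1$,
\[
\E(e_r\T Me_r-\tilde e\T M\tilde e)^2\le36p^2\eta^2 .
\]
As in \citet{LWW}, the Gaussian Poincar\'e inequality gives $\var(\tilde e\T M\tilde e)\le C'_\eta\|\Sigma\|p=o(p^2)$. Now let $\eta\to0$. The same argument applies to $a_{1/2}$.
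\end{proof}

If $\delta_n\to0$, Lemma~\ref{herm} gives (A) and (B), and Theorem~\ref{main} applies.

Conversely, suppose that $L(F^{\K_n},F_n)\to0$ in probability and $\Sigma\succeq c_0I$ with $c_0>0$. By Theorem~\ref{main}, $\Delta_n\to0$. The first Hermite coefficient of $\psi_{1/2}$ is
\[
\phi(s)=\pi^{-1/2}-(2/\pi)^{1/2}e^{-s^2/2},
\]
which is centered and not identically zero. Let $D$ be the diagonal matrix with diagonal $\phi(\bz_1)$. By \eqref{mehler}, $\bC\succeq D\Sigma D$.

Fix $\eta,\delta\in(0,1]$. Let $\Sigma^+$ be the spectral part of $\Sigma$ above $\eta\tau$, and let $\bC^+$ be that of $\bC$ above $\delta\tau$. Put $J=(I+\kappa\Sigma_1)^{-1}$ and $Q=J^{1/2}D\Sigma^+DJ^{1/2}$. Then $Q$ has rank at most $p/(\eta\tau)$, and $Q\preceq\delta\tau I+J^{1/2}\bC^+J^{1/2}$. Taking the trace over the range of $Q$ gives
\[
\E\tr Q\le p\delta/\eta+\E\tr(J\bC^+)\le p\delta/\eta+2p\Delta_n/\delta .
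\]
On the other hand, $\tr Q=\phi(\bz_1)\T(J\circ\Sigma^+)\phi(\bz_1)$. Since $\Sigma^{\circ j}\succeq c_0I$ for all $j\ge1$, Mehler's formula gives $\E\phi(\bz_1)\phi(\bz_1)\T\succeq c_1I$, where $c_1=c_0\E\phi(Z)^2>0$. Also $J_{kk}\ge1/(1+\kappa)\ge1/2$. Hence $\E\tr Q\ge c_1\tr(\Sigma^+)/2$.

Letting $n\to\infty$ and then $\delta\to0$, we find $\tr\Sigma^+=o(p)$. Since $\delta_n\le\eta+p^{-1}\tr\Sigma^+$ and $\eta$ is arbitrary, $\delta_n\to0$.\qed

\section{Proof of Theorem~\ref{ell}}
For two families $B_{ij},B'_{ij}$ of vectors with uniformly bounded entries, the Cauchy--Schwarz inequality gives
\begin{equation}\label{pert}
\E\Big\|\frac\kappa N\sum_{i<j}\big(B_{ij}B_{ij}\T-B'_{ij}B_{ij}'^{\mathrm T}\big)\Big\|_1\le Cm\max_{i<j}\big(p^{-1}\E\|B_{ij}-B_{ij}'\|^2\big)^{1/2}.
\end{equation}

\emph{Step 1: reduction to a scale mixture.} Put $\bz_i=\Sigma^{1/2}\mathbf g_i$ and $\tilde\A_{ij}=\sign(\xi_i\bz_i-\xi_j\bz_j)$. The $k$th entries of $\A_{12}$ and $\tilde\A_{12}$ can differ only if
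\[
\big|\log(\xi_1/\xi_2)+\log|z_{1k}/z_{2k}|\big|\le\big|\log(\|\mathbf g_1\|/\|\mathbf g_2\|)\big| .
\]
The right side tends to zero in probability. The variable $\log|z_{1k}/z_{2k}|$ has a fixed bounded density and is independent of the radii. So this event has probability $o(1)$, uniformly in $k$. By \eqref{pert} and (F1), we may replace $\A_{ij}$ by $\tilde\A_{ij}$.

\emph{Step 2: removal of the linear terms.} Put $r_{ij}=\xi_i^2/(\xi_i^2+\xi_j^2)$ and $e_{ij}=\psi_{r_{ij}}(\bz_i,\bz_j)$. Then
\[
\tilde\A_{ij}=a_{r_{ij}}(\bz_i)-a_{r_{ji}}(\bz_j)+e_{ij}.
\]
Given the radii, the three terms are uncorrelated. The arcsine formula therefore gives $\E(e_{12}e_{12}\T\mid r)=\Sigma_3(r)$, and in particular $\Sigma_3(r)\succeq0$. Lemma~\ref{fix}, with $\nu$ equal to $N$ times the law of $r$ and $\Lambda_r=\kappa\Sigma_3(r)/N$, shows that $F_n^{\rm ell}$ is well defined.

Choose integers $d\to\infty$ with $nd=o(m)$. In the first two terms, round $r_{ij}$ and $r_{ji}$ to multiples of $1/d$. By uniform continuity of $r\mapsto a_r$ and \eqref{pert}, this costs $o(m)$. The rounded terms all lie in a space of dimension at most $n(d+1)$, so by (F2) they may be deleted. This extends the rank argument of \citet{BES}. We obtain
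\[
\E f_t(\kappa\K_n)=\E f_t\Big(\frac\kappa N\sum_{i<j}e_{ij}e_{ij}\T\Big)+o(m).
\]

\emph{Step 3: decoupling.} Apply Lemma~\ref{kernel} with $\omega_i=(\xi_i,\bz_i)$, $u_i=0$ and $v_{ij}=(\kappa/N)^{1/2}e_{ij}/3$. By Lemma~\ref{herm}(a), $\Delta\le C\delta_n\to0$. For $t\ge9$, we may thus replace the $e_{ij}$ in the last display by independent copies of $e_{12}$, at a cost of $o(m)$.

\emph{Step 4: the independent model.} Pass to a subsequence in regime (III) or (IV). In regime (III), the estimates in (i) above apply with $w_r$ in place of $y$, since $1-w_r\le9p/N$. In regime (IV), apply Lemma~\ref{iid}(c) with $B=tI$, $\ell=N$ and $v=(\kappa/N)^{1/2}e_{12}$. Its hypotheses follow from Lemma~\ref{herm}, because $\kappa/N\le2/p$ and $\|\Sigma_3(r)\|\le9\|\Sigma\|=o(p)$. In both regimes, \eqref{logdet} gives
\[
\E\cL_t(F^{\K_n})-\cL_t(F_n^{\rm ell})\to0\qquad\text{for all }t\ge9 .
\]
Facts (F3) and (F4) complete the proof.\qed

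\begin{thebibliography}{99}

\bibitem[Bai and Zhou(2008)]{BZ}
Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. \emph{Statist. Sinica} \textbf{18} 425--442.

\bibitem[Bandeira et al.(2017)]{BLR}
Bandeira, A. S., Lodhia, A. and Rigollet, P. (2017). Mar\v{c}enko--Pastur law for Kendall's tau. \emph{Electron. Commun. Probab.} \textbf{22}.

\bibitem[Bao(2019)]{Bao}
Bao, Z. (2019). Tracy--Widom limit for Kendall's tau. \emph{Ann. Statist.} \textbf{47} 3504--3532.

\bibitem[Bapat and Sunder(1985)]{BS}
Bapat, R. B. and Sunder, V. S. (1985). On majorization and Schur products. \emph{Linear Algebra Appl.} \textbf{72} 107--117.

\bibitem[Benaych-Georges and Espana(2025)]{BGE}
Benaych-Georges, F. and Espana, T. (2025). Random matrices and U-statistics. arXiv:2509.25551.

\bibitem[Bouchaud et al.(2026)]{BBES}
Bouchaud, J.-P., Bousseyroux, P., Espana, T. and Smerlak, M. (2026). Spectra of high-dimensional Spearman correlation matrices under scale-mixture dependence. arXiv:2607.25486.

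\bibitem[Boucheron et al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Bousseyroux et al.(2025)]{BES}
Bousseyroux, P., Espana, T. and Smerlak, M. (2025). Another Mar\v{c}enko--Pastur law for Kendall's tau. arXiv:2503.18645.

\bibitem[Chatterjee(2006)]{Cha}
Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Ann. Probab.} \textbf{34} 2061--2076.

\bibitem[D\"ornemann et al.(2025)]{DFH}
D\"ornemann, N., Fleermann, M. and Heiny, J. (2025). Ties, tails and spectra: on rank-based dependency measures in high dimensions. arXiv:2508.14992.

\bibitem[Gray(2006)]{Gray}
Gray, R. M. (2006). Toeplitz and circulant matrices: a review. \emph{Found. Trends Commun. Inf. Theory} \textbf{2} 155--239.

\bibitem[Hachem et al.(2007)]{HLN}
Hachem, W., Loubaton, P. and Najim, J. (2007). Deterministic equivalents for certain functionals of large random matrices. \emph{Ann. Appl. Probab.} \textbf{17} 875--930.

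\bibitem[Li, Wang and Li(2021)]{LWL}
Li, Z., Wang, Q. and Li, R. (2021). Central limit theorem for linear spectral statistics of large dimensional Kendall's rank correlation matrices and its applications. \emph{Ann. Statist.} \textbf{49} 1569--1593.

\bibitem[Li, Wang and Wang(2023)]{LWW}
Li, Z., Wang, C. and Wang, Q. (2023). On eigenvalues of a high-dimensional Kendall's rank correlation matrix with dependence. \emph{Sci. China Math.} \textbf{66} 2615. Numbering follows arXiv:2109.13624.

\bibitem[Mar\v{c}enko and Pastur(1967)]{MP}
Mar\v{c}enko, V. A. and Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR-Sb.} \textbf{1} 457--483.

\bibitem[Silverstein(1995)]{Sil}
Silverstein, J. W. (1995). Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices. \emph{J. Multivariate Anal.} \textbf{55} 331--339.

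\bibitem[Yaskov(2015)]{Yas}
Yaskov, P. (2015). The necessary and sufficient conditions in the Marchenko--Pastur theorem. arXiv:1511.02711.

\end{thebibliography}
\end{document}
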